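\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{First-Order Melting of a Matter-Wave Polariton Mott Insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matter-wave polaritons form when lattice-trapped atoms are coupled to a continuum of free atoms. Their phases have been described by a single-band Bose-Hubbard model, which applies below the continuum edge. Here we determine the ground state on both sides of the edge at weak coupling and tunneling, keeping the whole continuum and all collisional repulsions. We prove that the Mott insulator, with density exactly one, extends to positive detunings, where an isolated emitter would decay. There it ends in a first-order transition: the density jumps to that of a dilute Lieb-Liniger gas, and intermediate fillings separate into macroscopic domains. Raising the coupling alone can drive the transition. The proof is a variational, multiscale Peierls argument that needs neither a symmetry between the phases nor an excitation gap.
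\end{abstract}
\maketitle

A polariton inherits mobility from its light constituent and interactions from its heavy one \cite{Hopfield,Carusotto}. In a lattice, the two compete and give rise to superfluid and Mott-insulating phases \cite{Hartmann,Greentree}. Ultracold atoms offer a lossless version of this physics, in which trapped atoms act as emitters and untrapped atoms as radiation \cite{deVega,Krinner,Kim}.

Kwon, Kim, Lanuza and Schneble \cite{Kwon} created such polaritons and observed that the coupling shifts their Mott transition. They accounted for the shift with a Bose-Hubbard model for the lowest polariton band \cite{Shi,Lanuza}. That model assumes a negative detuning, and it missed their data at weak coupling near the continuum edge, where collisions compete with the detuning. Recent numerical and approximate work adds a repulsion between the light particles \cite{Misselwitz}, but not a density repulsion between emitters and radiation.

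Such a repulsion can make the constituents demix. First-order Mott transitions and demixing in Bose mixtures have been found in mean-field theory and numerically \cite{Ozaki,Yamamoto,Zhan,He}. Segregation has been proved for heavy and light lattice fermions with separately conserved numbers \cite{FLU,Ueltschi}. There the pressure of the light species packs the heavy one, whose motion acts only at existing interfaces. A Rabi coupling, however, creates interfaces everywhere. The standard proofs that an ordered phase survives such fluctuations \cite{BKU,DFF}, and a recent extension to gapless magnets \cite{Yin}, start from a classical Hamiltonian. They do not cover a gas of interacting matter waves.

In this Letter, we obtain the weak-coupling phase diagram across the continuum edge with a complete proof, and without projecting onto a polariton band. We find that the Mott insulator survives inside the continuum, where its melting is discontinuous. The results hold for any strength of the three repulsions, including the state-independent scattering length assumed in \cite{Kwon}.

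We consider a tube of $L$ sites with hard walls at zero temperature, in units where $\hbar$, twice the atomic mass, and the lattice spacing equal one. With $r_j$ annihilating a trapped atom $\ket r$, $n_j=r_j^\dagger r_j$, and $\psi(z)$ annihilating a free atom $\ket b$,
\begin{align}
H={}&\int dz\,\big[\partial\psi^\dagger\partial\psi+c\,\psi^\dagger\psi^\dagger\psi\psi\big]-\mu N\nonumber\\
&+\sum_j\Big[\Delta n_j+\tfrac U2n_j(n_j-1)+n_j\!\int\! dz\,v_j\psi^\dagger\psi\Big]\nonumber\\
&-\sum_j\Big[Jr_j^\dagger r_{j+1}+\tfrac\Omega2r_j^\dagger\!\int\! dz\,w_j\psi+\text{H.c.}\Big].\label{H}
\end{align}
Here $N=N_r+N_b$ counts all atoms, $c,U>0$, and $J,\Omega\ge0$. The orbital $w_j=w(z-j)$ is normalized, and the interspecies potential $v_j=v(z-j)$ is bounded with $u=\int v>0$. We take $w$ and $v$ to be even, nonnegative and confined to one unit cell, which is the deep-lattice approximation. State-independent collisions correspond to $v=2cw^2$ and $U=2c\int w^4$.

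Let $e$ be the ground-state energy per site for $L\to\infty$. It is concave in $\mu$, and the density $\rho=-\partial_\mu e$ exists except at jumps. We write $\rho_r,\rho_b$ for any limiting ground-state densities of the two components. Two simple states compete. One $\ket r$ atom on every site has energy $-\nu$ per site, with $\nu=\mu-\Delta$. A pure $\ket b$ gas has energy $-p(\mu)$, where $p$ is the Lieb-Liniger pressure \cite{LL}. This function is convex and continuously differentiable, vanishes for $\mu\le0$, and behaves as $2\mu^{3/2}/3\pi$ for $\mu\to0^+$. Thus $e\le-P$, where $P=\max(\nu,p)$.

Our first result is that only two phases occur. There is a $\mu_0>0$, depending only on $c,U,v,w$, for which the following holds.

\textit{I. For every $\eta>0$ there is an $\varepsilon_0>0$ such that, if $J,\Omega\le\varepsilon_0$ and}
\begin{equation}
\mu<\mu_0,\quad \Delta<\mu_0,\quad \nu<U/2,\quad P>\eta,\label{region}
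\end{equation}
\textit{then, wherever $\rho$ exists, one of these alternatives holds:}
\begin{align*}
\text{(M)}&\quad \rho=1,&&\rho_b\le\eta,&&\nu\ge p-\eta;\\
\text{(F)}&\quad |\rho-p'(\mu)|\le\eta,&&\rho_r\le\eta,&&\nu\le p+\eta.
\end{align*}

The equality $\rho=1$ is exact, so (M) is an incompressible Mott phase. It fills the part $\nu>p+\eta$ of (\ref{region}), which reaches from the negative detunings of \cite{Kwon} to $\Delta>0$. Physically, the filled lattice presents a row of barriers to an emitted atom and so raises the continuum edge. A dilute fluid (F) forms only where a long stretch of the lattice has been emptied.

\textit{II. Let $0<\Delta<\mu_0/2$ and $0<\eta<p(\Delta/2)$, and let $\mu_*\in(0,\mu_0)$ solve $\mu_*-p(\mu_*)=\Delta$. For $J,\Omega\le\varepsilon_0$ there is a $\mu_c$ with $|\mu_c-\mu_*|\le2\eta$ such that (F) holds for $\Delta/2<\mu<\mu_c$ and (M) holds for $\mu_c<\mu<\mu_0$. At $\mu_c$ the density jumps by $1-p'(\mu_c)$, up to an error $\eta$.}

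For small $\Delta$ and $\eta$, the transition lies at $\mu_c\simeq\Delta+2\Delta^{3/2}/3\pi$ and the jump is about $1-\sqrt\Delta/\pi$. It persists at nonzero $J$ and $\Omega$. In a single band of hard-core bosons, by contrast, any hopping rounds the step from zero to unit filling.

The coupling-driven melting of \cite{Kwon} also has a discontinuous counterpart.

\textit{III. There are $a,\Delta_0>0$, depending only on $c,U,v,w$, such that for $0<\Delta<\Delta_0$ and sufficiently small $J,\Omega$ with $a\Omega^2>6J\sqrt\Delta$,}
\begin{equation}
\mu_c(0)\le\mu_*+4J<\mu_*+\frac{a\Omega^2}{\sqrt\Delta}-2J\le\mu_c(\Omega).\label{shift}
\end{equation}

At a fixed $\mu$ between $\mu_c(0)$ and $\mu_c(\Omega)$, turning on the coupling therefore melts the insulator. By result I, the density cannot pass through intermediate values on the way.

These results follow from a bound on how finely the phases can mix. Divide the tube into windows of length $\ell$. Call a window pure if, outside a fraction less than $3\vartheta$ of its length, it is either free of $\ket r$ atoms or has a constant accumulated excess of atoms over sites. (The precise definition is given below.) Let $M_\ell$ count the other, mixed windows.

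\textit{IV. For all small $\sigma,\vartheta>0$ there are $\ell_0$ and $\varepsilon_0$ such that, for $J,\Omega\le\varepsilon_0$, in the region (\ref{region}) with $\eta=\sigma$, and for all $\ell=2^k\ell_0$ with $k\ge3$,}
\begin{equation}
H-eL\ \ge\ \frac\sigma4\,(M_\ell-2)-\frac{CL}{\vartheta^2\ell^2}.\label{peierls}
\end{equation}

Here $C$ depends only on $c,U,v,w$. In any sequence of states with energy $eL+o(L)$, the fraction of mixed windows is thus $O(1/\ell)$ as $L\to\infty$. This includes ground states at a fixed filling inside the density jump: placing boxes of the two phases side by side shows that they have this energy at $\mu=\mu_c$. Such fillings separate into domains whose size diverges at fixed $J$ and $\Omega$.

The proof has two steps. First, the $\ket b$ gas is depleted next to a trapped atom. Two depleted layers can be overlapped at little cost, which saves length and shows that an interface has a positive energy. Second, we locate an interface inside each mixed window by repeated bisection. Bisecting at scale $\ell$ costs only $O(1/\ell)$ in energy, and these costs have a finite sum. Both steps compare energies with the exact $e$, so the interacting fluid never has to be solved.

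In summary, collisions between the two constituents give matter-wave polaritons a Mott phase inside the continuum and a first-order transition out of it. In a shallow trap, the local-density approximation then predicts an $\ket r$ core that ends abruptly in a dilute $\ket b$ cloud. Our thresholds $\mu_0$ and $\varepsilon_0$ are not optimized, and we do not claim that the data of \cite{Kwon} lie within them. Nor do we prove that phase (F) is superfluid. It remains to find where the first-order line ends as the coupling grows.

\newpage

\subparagraph{\bf {\centerline{Supplementary Material}}}

\subparagraph{\it Conventions and local bounds.}
Put $g=\Omega/2$ and $\varepsilon=J+g$. Cell $j$ is $[j-\frac12,j+\frac12]$, $m_j$ counts its $\ket b$ atoms, and $N_j=n_j+m_j$. Positive constants $C$ depend only on $c,U,v,w$ and may change from line to line. Operator inequalities are meant as quadratic forms.

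Let $H_1$ be the last line of (\ref{H}). Its matrix elements in the position representation are nonpositive. The terms of $H_1$ involving a given set of sites are bounded in absolute value by $2\varepsilon\sum N_j$, summed over that set and its neighbors.

A product of fixed-number ground states shows that the ground-state energy $E_L$ is subadditive. Hence $e=\lim E_L/L$ exists and $E_L\ge eL$. We call a sequence of states \emph{minimizing} if $\av H=eL+o(L)$.

On an interval of length $l$, any two points satisfy
\begin{equation}
|f(z)|^2\le2|f(y)|^2+2l\textstyle\int|f'|^2.\label{sob}
\end{equation}
Integrating over $z$ gives
\begin{equation}
\begin{gathered}
\textstyle\int|f'|^2+c|f(y)|^2\ge G(l)\int|f|^2,\\
G(l)=\min(1/2l^2,\,c/2l).
\end{gathered}\label{excl}
\end{equation}
So $m$ atoms $\ket b$ in the interval have kinetic plus mutual interaction energy at least $G(l)(m-1)$. This is a local exclusion bound of the kind used in \cite{Dyson,Lundholm}. Splitting cell $j$ into $\lfloor m_j/2\rfloor$ equal parts, we find for its energy $T_j$
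\begin{equation}
T_j\ge\tfrac18\min(1,c)\,m_j(m_j-1).\label{stab}
\end{equation}
It follows that $H\ge N-CL$, so $|e|$ and $\rho$ are bounded by $C$.

Next, average (\ref{sob}) over $y$ with weight $v_j/u$. On a run of $l$ cells containing site $j$, this gives
\begin{equation}
\int(|f'|^2+v_j|f|^2)\ge\frac{3h}{l}\sup|f|^2,\quad h=\frac{\min(1,u)}6.\label{barrier}
\end{equation}

\subparagraph{\it Depletion at a barrier.}
We will cut the tube into \emph{pieces}. A piece $I$ is an interval of cells. Its Hamiltonian $H_I$ consists of the terms of (\ref{H}) inside $I$, minus $\sum_jW_jN_j$ for some weights $W_j$. Each end is either a Dirichlet end or a \emph{Robin} end, which has a free boundary condition and an added term $h\psi^\dagger\psi$. A Robin end is called \emph{vacant} if the $K$ nearest $\ket r$ modes are deleted. Pieces with a vacant end have at least $4K$ cells. We assume, for some $0<\kappa\le\min(h,c/4)$,
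\begin{equation}
\mu\le\kappa^2,\quad\nu\le U/2,\quad\varepsilon\le\kappa^3,\quad0\le W_j\le\kappa^2.\label{assume}
\end{equation}

Let $\Psi$ be a ground state of $H_I$ over all atom numbers, chosen with a definite number, and let $E$ be its energy. Set $F(z)=\psi(z)\Psi$ and $\phi=\|F\|$, so that $\phi^2$ is the $\ket b$ density. We claim that
\begin{equation}
\av{N_j}\le C,\qquad \phi(t)^2\le C(1+t)^2\kappa^3\label{depl}
\end{equation}
at distance $t\le1/\kappa$ from a Robin end, with $C$ independent of $K$.

The derivation follows the idea of the Schr\"odinger inequalities of \cite{HO}. For $f\ge0$ in $H^1(I)$, expand the identity $\av{(\int f\psi^\dagger\psi)(H_I-E)}=0$. Drop the interspecies term and $\int f\av{F,(H_I-E)F}$, both of which are nonnegative. This leaves
\begin{multline}
\mathrm{Re}\!\int\av{(fF)',F'}+h\sum_{\rm Robin}f\phi^2+2c\int f\|\psi F\|^2\\
\le\int f\,(2\kappa^2\phi^2+gS\phi),\label{test}
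\end{multline}
where $S=\sum_jw_j\av{n_j}^{1/2}$.

First take $f=\chi^2$ with $\chi=\exp(-\kappa|z-y|)$. Write $X=\int\chi^2\phi^2$ and $n_*=\max_j\av{n_j}$. The first term of (\ref{test}) equals $\int\|(\chi F)'\|^2-\kappa^2X$. Using $gS\phi\le\kappa^2\phi^2+g^2S^2/4\kappa^2$ and $\int\chi^2S^2\le Cn_*/\kappa$, we get
\[
\int\|(\chi F)'\|^2+2c\int\chi^2\|\psi F\|^2\le4\kappa^2X+Cn_*\kappa^2.
\]
Divide $I$ into boxes of length $1/4\kappa$, the last possibly shorter. When the atom at $z$ shares its box with another $\ket b$ atom, apply (\ref{excl}) to $\chi F$, with $G\ge8\kappa^2$. Configurations in which it is alone contribute at most $\sum_{\rm boxes}\sup\chi^2\le C$ to $X$. The left side is therefore at least $8\kappa^2(X-C)$. Hence $X\le C(1+n_*)$ for every $y$, and $\av{m_j}\le C(1+n_*)$.

The analogous identity $\av{n_j(H_I-E)}=0$, at a site where $\av{n_j}=n_*$, gives
\[
Un_*(n_*-1)\le(\nu+\kappa^2+2J)n_*+g\sqrt{n_*\av{m_j}}.
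\]
The right side is at most $C(1+n_*)$. Thus $n_*\le C$ and $X\le C$, which proves the first claim. It also shows that $\int\phi\le C\kappa^{-1/2}$ over every interval of length $1/\kappa$.

Now take $f=\zeta/(\phi+\delta)$ with $\zeta\ge0$. Since $\|F'\|\ge|\phi'|$,
\[
\mathrm{Re}\av{(fF)',F'}\ge\phi'(f\phi)'\ge\phi'\zeta'\frac{\phi}{\phi+\delta}.
\]
Letting $\delta\to0$ in (\ref{test}) yields
\[
\int\phi'\zeta'+h\sum_{\rm Robin}\phi\zeta\le\int\zeta\,(2\kappa^2\phi+gS).
\]
Put the Robin end at $z=0$ and choose
\[
\zeta=[h^{-1}+\min(z,t)]\exp[-\kappa(z-t)_+].
\]
The interval $[0,t]$ and the end at $0$ together contribute $\phi(t)$ to the left side. Integrating by parts, the rest contributes at least $-\kappa^2\int\zeta\phi$, because at the far end either $\phi=0$ or the Robin term dominates ($h\ge\kappa$). Therefore
\[
\phi(t)\le\int\zeta\,(3\kappa^2\phi+gS)\le C(1+t)(\kappa^{3/2}+g/\kappa),
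\]
which completes the proof of (\ref{depl}).

\subparagraph{\it Energy of a piece.}
Assume also that $(K+1)\kappa\le1$ and $K^5\kappa^3\le1$. Let $I$ have $a_R$ Robin ends, of which $a_V$ are vacant. We show that
\begin{equation}
H_I\ge e|I|+a_V\frac{K|e|}2-a_RA\kappa^3-A\sum_{j\in I}W_j,\label{piece}
\end{equation}
with a constant $A\ge2$ that depends only on $c,U,v,w$, and not on $K$. The method is to build a trial state for a long tube from copies of $\Psi$. By (\ref{depl}), removing the weights costs at most $C\sum W_j$.

We first unfold each Robin end, as in the construction of local trigonometric bases \cite{CM}. For an end at $z=0$, let $\theta(z)=\frac\pi4(1-2z)_+$. Map every $\ket b$ orbital $f$ to the function that equals $f(z)\cos\theta(z)$ at $z\ge0$ and $f(z)\sin\theta(z)$ at $-z$. This map is an isometry, and the image is continuous and vanishes for $z\le-\frac12$.

Unfolding raises the kinetic energy by $\int\theta'^2\phi^2\le C\kappa^3$. It multiplies the $\ket b$--$\ket b$ interaction by $\cos^4\theta+\sin^4\theta\le1$, and the interspecies interaction by $\cos^2\theta\le1$. The coupling energy changes by at most $Cg\le C\kappa^3$. The positive Robin term is dropped.

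Now line up many unfolded copies, reflecting every second one so that like ends meet. At vacant ends, let the copies overlap by $K$ cells, so that their deleted sites coincide. At all other ends, let the original intervals abut.

Atoms of different copies may be treated as distinguishable \cite{LS}. Indeed, replacing a wave function by its root mean square over all permutations makes it symmetric and preserves the diagonal terms. By the Cauchy-Schwarz inequality, it does not raise the kinetic energy or $\av{H_1}$.

The energy of the product state is the sum of the energies of the copies, plus density-density terms at the junctions. No two copies have $\ket r$ atoms on the same site. The $\ket r$ atoms of one copy meet only the half-cell tail of its neighbor, which costs $C\kappa^3$ by (\ref{depl}). The overlap of the $\ket b$ clouds costs at most $CK^5\kappa^6\le C\kappa^3$. The length per copy is $|I|-a_VK/2$. Comparing with $E_L\ge eL$ as the number of copies grows, and using $e\le0$, we obtain (\ref{piece}).

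We can now fix the constants. Choose an integer $K\ge20A+10$. Then choose $\kappa_0$ so small that all the conditions on $\kappa$ above hold for $\kappa\le\kappa_0$, and
\[
\kappa_0^2\le U/2,\qquad2\kappa_0^2+(2A+1)\kappa_0^3\le h/2K^2.
\]
Finally choose $\mu_0\le\kappa_0^2$ such that $4\mu_0\le\min[3h/16,G(4)]$, $p'(\mu_0)\le\frac14$, and $p(\mu)\ge\mu^{3/2}/5$ on $[0,\mu_0]$.

\subparagraph{\it Cost of a defect.}
Suppose that $P>\sigma$, with $\varepsilon\le\sigma\le\kappa_0^3$. Take $\kappa=\max(\mu_+^{1/2},\sigma^{1/3})$. Then $\kappa^3\ge\sigma$ and $|e|\ge\max(\sigma,\kappa^3/5)$. A \emph{defect} is one of three conditions on the support of a state, with definite occupations $n_j$ on the sites concerned:

(a) Site $j$ is occupied, and the $K$ sites on one specified side of it are empty.

(b) Cell $j$ has $n_j\ne1$ and $m_j=0$.

(c) A stretch of cells begins and ends with distinct occupied sites, its consecutive occupied sites are at most $2K$ apart, and it contains a $\ket b$ atom.

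Consider a normalized state with $x$ defects, at least $4K$ cells from each other and from the walls. We claim that
\begin{equation}
\Big\langle H-\sum_jW_jN_j\Big\rangle\ge eL+\sigma x-A\sum_jW_j.\label{defect}
\end{equation}
Remove cell $j$ in cases (a) and (b), and the whole stretch in case (c). The terms of $H_1$ that touch removed sites have zero expectation, because the occupations there are definite. The remaining intervals will be bounded by (\ref{piece}). A removed site has on-site energy
\[
-(\nu+W_j)n_j+\tfrac U2n_j(n_j-1).
\]
For $n_j=1$ this is $-\nu-W_j\ge e-W_j$. For $n_j\ne1$ it is at least $-2W_j=e+|e|-2W_j$.

In case (a), by (\ref{barrier}) with $l=1$, the $\ket b$ energy in the removed cell supplies the Robin terms of both adjoining pieces. It leaves $hm_j$, which exceeds $(\mu+W_j)m_j$. One of the two new ends is vacant. The excess over $e$ per cell is thus at least $K|e|/2-2A\kappa^3\ge\kappa^3$.

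In case (b), the wave function vanishes when a $\ket b$ atom reaches the cell. Both new ends are Dirichlet ends, and the excess is at least $|e|$.

In case (c), one third of the kinetic and interspecies energy of the stretch supplies the two Robin terms, by (\ref{barrier}) on the end cells. For the other two thirds, split the stretch into runs that each start at an occupied site and have at most $2K$ cells. Then (\ref{barrier}) gives at least $h/2K^2$ per $\ket b$ atom. The excess is at least $h/2K^2-2\kappa^2-2A\kappa^3\ge\kappa^3$.

Each excess is at least $\sigma$, which proves (\ref{defect}).

\subparagraph{\it Localization across scales.}
Group the sites into consecutive \emph{segments} of $K$, and call a segment empty if it has no $\ket r$ atom. For a configuration of the atoms, let $Q(z)$ be the number of atoms minus the number of sites at positions $\le z$. Give the point $z$ the label ``empty'' if its segment is empty, and the integer label $Q(z)$ otherwise.

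For a window $\Lambda$ made of segments, let $D(\Lambda)$ be the fraction of $\Lambda$ that does not carry its most common label. The window is \emph{mixed} if $D(\Lambda)\ge3\vartheta$, where $\vartheta\le\frac18$. The function $D$ has two useful properties.

First, it varies slowly. Its derivative with respect to the position of a $\ket b$ atom in $\Lambda$ is at most $1/|\Lambda|$ in absolute value. A hop or a conversion changes it by at most $2K/|\Lambda|$. Moves outside $\Lambda$ do not change it.

Second, let $\Lambda_1,\Lambda_2,\Lambda_3$ be the left, middle and right windows of half the length. If all $D(\Lambda_i)<\frac14$, their overlaps force a common majority label. In that case
\begin{equation}
D(\Lambda)\le\max_iD(\Lambda_i).\label{bisect}
\end{equation}

For a Lipschitz function $\Theta$ of the configuration $Y$, split a state $\Psi$ into the branches $\Psi\sin\Theta$ and $\Psi\cos\Theta$. By the IMS localization formula \cite{CFKS}, the sum of their energies exceeds that of $\Psi$ by
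\begin{multline*}
\Big\langle\sum_i|\partial_i\Theta|^2\Big\rangle+\sum_{Y,Y'}|H_1(Y,Y')|\,\overline{\Psi(Y)}\,\Psi(Y')\\
\times\big\{1-\cos[\Theta(Y)-\Theta(Y')]\big\},
\end{multline*}
where the sums include integrals over $\ket b$ positions. A \emph{test} of $\Lambda$ with thresholds $(y,y+\delta)$ is the splitting with
\[
\Theta=\tfrac\pi2\min\{1,[D(\Lambda)-y]_+/\delta\}.
\]
Its sine branch has $D>y$, and its cosine branch has $D<y+\delta$. By the slow variation of $D$, the energy error is at most $\av{\sum W_jN_j}$, with $W_j=C(\delta|\Lambda|)^{-2}$ on $\Lambda$ and its two neighboring cells.

The $N_j$ are diagonal, so this error can be distributed among the branches. After any sequence of splittings, we therefore have
\begin{equation}
\av{\Psi,H\Psi}\ge\sum_\alpha\Big\langle\Psi_\alpha,\Big(H-\sum_jW^\alpha_jN_j\Big)\Psi_\alpha\Big\rangle.\label{branches}
\end{equation}
Here $\sum_\alpha\|\Psi_\alpha\|^2=\|\Psi\|^2$, and $W^\alpha$ adds up the weights of the splittings along branch $\alpha$.

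Let $\ell_0$ be a multiple of $2K$, $\ell_k=2^k\ell_0$, and $y_k=\vartheta[2-1/(k+1)]$. Suppose a branch has $D(\Lambda)\ge y_k$ on a window of length $\ell_k$. Test $\Lambda_1$ with thresholds $(y_{k-1},y_k)$. On the cosine branch test $\Lambda_2$, and on its cosine branch test $\Lambda_3$. The final cosine branch vanishes by (\ref{bisect}).

Every surviving branch thus has $D\ge y_{k-1}$ on a definite window of length $\ell_{k-1}$. Since $y_k-y_{k-1}=\vartheta/k(k+1)$, the weights added in this step sum to at most $Ck^4/\vartheta^2\ell_k$. Iterating, we reach a window $\Lambda$ of length $\ell_0$ with $D(\Lambda)\ge\vartheta$. The total weight is at most $C/\vartheta^2\ell_0$, whatever the starting scale.

Enlarge this $\Lambda$ by $\ell_0$ on each side to $\tilde\Lambda$, and split the state according to all occupations $n_j$ in $\tilde\Lambda$. This discards the terms of $H_1$ touching $\tilde\Lambda$ and adds a total weight $C\varepsilon\ell_0$. The segments of $\tilde\Lambda$ cannot all be empty, since $D(\Lambda)>0$. If some are empty and some are not, an adjacent pair of them contains a defect (a).

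If none is empty, split once more, with
\[
\Theta=\tfrac\pi2\max_i\,[1-2\,\mathrm{dist}(z_i,\Lambda)/\ell_0]_+,
\]
where $z_i$ are the $\ket b$ positions ($\Theta=0$ if there are none). Only the kinetic error occurs, because the occupations in $\tilde\Lambda$ are fixed. It adds a total weight $C/\ell_0$. The sine branch has a $\ket b$ atom between the first and last occupied sites of $\tilde\Lambda$, which is a defect (c). The cosine branch has no $\ket b$ atom in $\Lambda$. As $Q$ is not constant on $\Lambda$, some $n_j\ne1$ there, which is a defect (b).

Every branch now has a defect, at a total weight of at most $C(1/\vartheta^2\ell_0+\varepsilon\ell_0)$. Choose $\ell_0$ large, and then $\varepsilon_0$ small, so that this is at most $\sigma/2A$.

To prove (\ref{peierls}), tile the tube with windows of length $\ell=\ell_k$, $k\ge3$, and omit the first and last. Test every odd-numbered window with thresholds $(2\vartheta,3\vartheta)$. These tests have total weight at most $CL/\vartheta^2\ell^2$. In each window that gives a sine branch, carry out the descent just described.

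Later splittings only shrink supports, so earlier defects persist. The defects are at least $6\ell_0$ apart, and $W_j^\alpha\le\sigma\le\kappa^2$ for large $\ell_0$. By (\ref{defect}) and (\ref{branches}),
\[
\av H-eL\ge\frac\sigma2\sum_{\Lambda\ \rm odd}\av{\sin^2\Theta_\Lambda}-\frac{CL}{\vartheta^2\ell^2}.
\]
On a mixed window $\sin^2\Theta_\Lambda=1$. Averaging with the same bound for even windows proves result IV.

\subparagraph{\it The two phases.}
Take $\sigma=\min(\eta,\kappa_0^3)$, a point of (\ref{region}) at which $\rho$ exists, and a minimizing sequence. We pass to subsequences where needed, so that the densities converge.

We first show that the atom number is concentrated on large scales. Divide the tube into groups $B$ of $q\ge3$ cells, and remove the last cell of each. By (\ref{sob}) and $4h\le\frac23$, the energy $T_j$ of a removed cell supplies both Robin terms and leaves at least $T_j/3-2m_j/3$. Bound the hopping into it by weights $J$ on its neighbors, and use (\ref{stab}). The removed cell then contributes at least $N_j-C$.

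Each piece conserves its atom number $N_I$. Applying (\ref{piece}) with $\kappa=\kappa_0$ at chemical potentials $\mu\pm t$, for small $t>0$, gives
\begin{align*}
H_I&\ge\max_\pm\big[e(\mu\pm t)|I|\pm tN_I\big]-C\\
&\ge e|I|+t\big|N_I-\rho|I|\big|-o(t)|I|-C.
\end{align*}
Sum over the groups and optimize $t$. As $L\to\infty$, the average of $\av{|N_B-\rho q|}/q$ over groups is at most some $\omega(q)$, where $\omega(q)\to0$ as $q\to\infty$. In particular $\rho_r+\rho_b=\rho$.

Consider a pure window $\Lambda$ of length $\ell\ge q$ whose majority label is an integer. It contains two points more than $\ell/2$ apart with equal $Q$. Between them, the numbers of atoms and of sites agree. Hence
\[
|1-\rho|\frac\ell2\le\sum_{B\cap\Lambda\ne\emptyset}|N_B-\rho q|+2\rho q+1.
\]
If $\rho\ne1$, the expected fraction of such windows is at most $[4\omega(q)+(4\rho q+2)/\ell]/|1-\rho|$ as $L\to\infty$. By result IV, the fraction of mixed windows is $O(1/\ell)$. Let $\ell\to\infty$ and then $q\to\infty$. We conclude that \emph{either $\rho=1$, or the limiting fraction of occupied sites is at most $3\vartheta$}.

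Suppose $\rho\ne1$. Let $H_b\ge-pL$ be the Lieb-Liniger part of $H$, including $-\mu N_b$. The on-site energy is zero on empty sites and at least $n_j-C$ on occupied ones. Dropping the interspecies repulsion gives
\begin{equation}
-P\ge e\ge\lim\av{H_b}/L+\rho_r-C(\vartheta+\varepsilon).\label{fluid}
\end{equation}
So the three nonnegative quantities $\rho_r$, $P-p$ and $\lim\av{H_b}/L+p$ are all at most $C(\vartheta+\varepsilon)$. Since $H_b\ge-p(\mu+t)L+tN_b$, also
\[
t\rho_b\le p(\mu+t)-p(\mu)+C(\vartheta+\varepsilon)
\]
for both signs of $t$. As $p'$ is uniformly continuous on $(-\infty,\mu_0+1]$, alternative (F) follows for small $\vartheta$ and $\varepsilon$.

Suppose instead that $\rho=1$. We use
\[
H_1\ge-\mu_0N_b-(g^2/\mu_0+2J)N_r
\]
together with $\Delta<\mu_0$. The operator $H+(\nu-\mu_0)N-\mu_0N_b$ is then bounded below by the uncoupled Hamiltonian ($J=\Omega=0$) with chemical potentials $4\mu_0$ for $\ket b$ and $\nu'=\mu_0+g^2/\mu_0+2J\le U$ for $\ket r$.

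Divide the tube into runs of four cells. In a run with an occupied site, the $\ket b$ energy is nonnegative by (\ref{barrier}), and each site contributes at least $-\nu'$. In any other run, (\ref{excl}) bounds the energy below by $-4\mu_0\ge-4\nu'$. The operator is therefore at least $-\nu'L-C$. With $\rho=1$ this gives
\begin{equation}
-P\ge e\ge-\nu+\mu_0\rho_b-g^2/\mu_0-2J.\label{mott}
\end{equation}
Alternative (M) follows for small $\varepsilon$, which proves result I.

At $J=\Omega=0$ we may let $\vartheta\to0$. Then (\ref{fluid}), (\ref{mott}) and continuity show that $e=-P$ throughout (\ref{region}).

\subparagraph{\it Transition line.}
For $0<\mu<\mu_0$ we have $0\le p'\le\frac14$. The function $\nu-p=\mu-p(\mu)-\Delta$ thus has slope between $\frac34$ and $1$, and its zero $\mu_*$ lies in $(\Delta,4\Delta/3]$. If $\eta<p(\Delta/2)\le\Delta/8$, the whole interval $\Delta/2<\mu<\mu_0$ lies in (\ref{region}).

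Alternative (M) requires $\mu\ge\mu_*-2\eta$, and (F) requires $\mu\le\mu_*+2\eta$. Both therefore occur in the interval. The density is nondecreasing in $\mu$, equals $1$ in (M), and is at most $\frac12$ in (F). So there is a single switching point $\mu_c$, which proves result II. Note that $\mu_c<2\Delta$.

\subparagraph{\it Shift with the coupling.}
At $\Omega=0$, the hopping is at least $-2JN_r$. The uncoupled result $e=-P$ then gives $e(\mu_*)\ge\Delta-\mu_*-2J$. If $\mu_c>\mu_*$, the density is at most $\frac12$ between these points, so
\[
\Delta-\mu_c\ge e(\mu_c)\ge\Delta-\mu_*-2J-\tfrac12(\mu_c-\mu_*).
\]
Hence $\mu_c(0)\le\mu_*+4J$.

For $\Omega>0$ and $\Delta/2<\mu<\mu_0$, we dress the fluid with $\ket r$ atoms. Let $\Phi\ge0$ be a ground state of $H_b$, with $N$ atoms and energy $E_b\le0$. Then $\av{\sum_jT_j}\le\mu N$ and $N\ge-E_b/\mu$. Starting from the probability density $\Phi^2$, convert each atom independently, with probability $\alpha^2\le\frac12$, into an $\ket r$ atom on the site of its cell. Our trial state is the square root of the resulting density.

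By the Cauchy-Schwarz inequality, the kinetic energy does not rise. Neither does the $\ket b$--$\ket b$ interaction, and the hopping energy is nonpositive. The detuning costs $\alpha^2\Delta N\le2\alpha^2\mu N$. The new interactions cost at most
\[
C\alpha^2\sum_j\av{m_j(m_j-1)}\le C\alpha^2\mu N,
\]
by (\ref{stab}).

Put $\beta=\sqrt{1-\alpha^2}$. Write $\beta f_Y(z)$ for the amplitude with one specified atom in $\ket b$ at $z$ and the others in configuration $Y$. The amplitude for that atom to be on site $j$ is $\alpha\|f_Y\|_j$, with the $L^2$ norm over cell $j$. The coupling energy is thus
\[
-2g\alpha\beta N\sum_{j,Y}\|f_Y\|_j\int w_jf_Y.
\]
On a unit cell, $\min f\ge\|f\|_j-\|f'\|_j$ for $f\ge0$. With $\bar w=\int w>0$, this implies
\[
\|f\|_j\int w_jf\ge\tfrac12\bar w\,(\|f\|_j^2-\|f'\|_j^2).
\]
Now $\sum_{j,Y}\|f_Y\|_j^2=1$, and $\sum_{j,Y}\|f_Y'\|_j^2$ is at most the kinetic energy per atom of $\Phi$, hence at most $\mu$. The coupling energy is therefore at most $-g\alpha\beta\bar w(1-\mu)N\le-g\alpha\bar wN/2$.

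In total, the trial energy is at most $E_b+N(C\alpha^2\mu-g\alpha\bar w/2)$. Choose $\alpha=g\bar w/4C\mu$, which is allowed for small $g$. Since $\liminf N/L\ge p/\mu\ge\sqrt\mu/5$, we obtain
\[
e\le-p(\mu)-\frac{g^2}{C\sqrt\mu}.
\]
By continuity, (\ref{mott}) gives $e\ge-\nu-g^2/\mu_0-2J$ at $\mu_c$. Comparing the two bounds and using $\mu_c<2\Delta$,
\[
(\nu-p)\big|_{\mu_c}\ge\frac{g^2}{C\sqrt{2\Delta}}-\frac{g^2}{\mu_0}-2J\ge\frac{a\Omega^2}{\sqrt\Delta}-2J
\]
for suitable $a,\Delta_0>0$ and all $\Delta<\Delta_0$. The function $\nu-p$ increases from zero at $\mu_*$ with slope at most one. When the right side is positive, it is therefore a lower bound on $\mu_c-\mu_*$. This proves (\ref{shift}).

\end{document}
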